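\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\td}{\mathbb{T}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a vector-valued multiplier theorem]{A short proof of Park's multiplier theorem on a vector-valued function space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's $L^p(\ell^q)$ multiplier theorem for sequences of band-limited functions, in the full range of exponents. Each multiplier is expanded into trigonometric polynomials, and a telescoping sum over well separated scales turns the scalar $L^p$ and $L^q$ bounds of these polynomials into an $L^p(\ell^q)$ bound. No atomic decomposition or sharp maximal function is needed, nor any interpolation or duality of vector-valued spaces.
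\end{abstract}

\maketitle

\section{Introduction and main results}\label{introduction}

We write $S(\rd)$ for the Schwartz class, normalize the Fourier transform by $\wh{f}(\xi):=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, and associate with a bounded function $m$ the operator $T_mf:=(m\wh{f})^{\vee}$. The smoothness of $m$ will be measured by the Sobolev norms $\Vert m\Vert_{L^r_s}:=\Vert (I-\Delta)^{s/2}m\Vert_{L^r(\rd)}$.

Let $\phi$ generate a homogeneous Littlewood--Paley decomposition. By H\"ormander's theorem \cite{Ho}, $T_m$ is bounded on $L^p(\rd)$ for all $1<p<\infty$ as soon as the functions $m(2^l\cdot)\wh{\phi}$ are bounded in $L^2_s$ for some $s>d/2$. For a given $p$ fewer derivatives suffice, as shown by Calder\'on and Torchinsky \cite{Ca_To} and, in the following form, by Grafakos, He, Honz\'ik, and Nguyen \cite{GHHN}.

\begin{known}\label{thma}
If $1<p<\infty$, $|d/p-d/2|<s<d$, $r>d/s$, and $\sup_{l\in\zz}\Vert m(2^l\cdot)\wh{\phi}\Vert_{L^r_s}<\infty$, then $T_m$ is bounded on $L^p(\rd)$.
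\end{known}

In the vector-valued problem there is one multiplier and one function for each scale. Denote by $\mathcal{E}(R)$ the set of tempered distributions with Fourier support in $\{|\xi|\le 2R\}$, regarded as smooth functions, and for $\mm=\{m_k\}_{k\in\zz}$ put
\begin{equation*}
\mathcal{L}_s^r[\mm]:=\sup_{k\in\zz}\Vert m_k(2^k\cdot)\Vert_{L^r_s}.
\end{equation*}
Given $A>0$, one asks for the inequality
\begin{equation}\label{mainest}
\big\Vert \big\{(m_k\wh{f_k})^{\vee}\big\}_{k\in\zz}\big\Vert_{L^p(\ell^q)}\lesssim \mathcal{L}_s^r[\mm]\,\big\Vert \{f_k\}_{k\in\zz}\big\Vert_{L^p(\ell^q)},\qquad f_k\in\mathcal{E}(A2^k).
\end{equation}
Triebel \cite[2.4.9]{Tr} gave sufficient conditions with $r=2$. Park \cite[Theorem 1.1]{Park} improved them to a counterpart of Theorem \ref{thma}.

\begin{known}\label{thmb}
Let $0<p<\infty$ and $0<q\le\infty$, or $p=q=\infty$. Then \eqref{mainest} holds if
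\begin{gather*}
\max\big(|d/p-d/2|,|d/q-d/2|\big)<s<d/\min(1,p,q),\\
r>\tau^{(s,p,q)}:=\frac{d}{s-(d/\min(1,p,q)-d)}.
\end{gather*}
\end{known}

The argument in \cite{Park} takes Theorem \ref{thma} as known and uses a different method in each of three ranges: the $\varphi$-transform and atoms when $p\le 1$ and $p<q$, a sharp maximal function and interpolation when $q\le 1$ and $q<p$, and further interpolation and duality when $p,q>1$. The purpose of this paper is to give a direct proof. We state the result in the form in which the proof produces it.

\begin{theorem}\label{main1}
Let $0<p<\infty$ and $0<q\le\infty$, or $p=q=\infty$. Suppose that $A>0$, $1\le r\le\infty$, and
\begin{equation}\label{hyp}
s>\max\big(|d/p-d/2|,\ |d/q-d/2|,\ d/r+d/\min(1,p,q)-d\big).
\end{equation}
Then \eqref{mainest} holds.
\end{theorem}

This contains Theorem \ref{thmb}. Indeed, $r>\tau^{(s,p,q)}$ is the third condition in \eqref{hyp}, and the upper bound on $s$ says only that $\tau^{(s,p,q)}>1$.

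The same expansion of the multipliers gives the extension to $p=\infty$ in a few lines. Let $\mathcal{D}_{\nu}$ be the family of dyadic cubes of side length $2^{-\nu}$, and for $\mu\in\zz$ set
\begin{equation*}
\Vert\{f_k\}\Vert_{q,\mu}:=\sup_{\nu\ge\mu}\ \sup_{Q\in\mathcal{D}_{\nu}}\Big(\frac{1}{|Q|}\int_Q\sum_{k\ge\nu}|f_k(x)|^q\,dx\Big)^{1/q}.
\end{equation*}

\begin{theorem}\label{main2}
Let $0<q<\infty$, $A>0$, and $1\le r\le\infty$, and assume \eqref{hyp} with $p=\infty$. Then for $f_k\in\mathcal{E}(A2^k)$, uniformly in $\mu\in\zz$,
\begin{equation*}
\big\Vert\big\{(m_k\wh{f_k})^{\vee}\big\}\big\Vert_{q,\mu}\lesssim\mathcal{L}_s^r[\mm]\,\Vert\{f_k\}\Vert_{q,\mu}.
\end{equation*}
\end{theorem}

For $q\le 1$ this contains \cite[Theorem 1.2]{Park}. For $q>1$ our hypothesis includes $s>d/2$, which is not assumed there, but the inequality is false for $s<d/2$; see Remark \ref{example}. We do not revisit the sharpness of the condition on $r$, for which see \cite[Theorem 1.4]{Park}.\\

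The proof of Theorem \ref{main1} has two steps. We expand the $k$th operator as $\sum_{j\ge1}T_{k,j}$, where $T_{k,j}$ is a finite combination of translations by at most $2^{j-k}$ and has norm $O(2^{-\delta j})$ on both $L^p$ and $L^q$. Such operators act on arbitrary functions, even for exponents below $1$, so we are free to cut $f_k$ by characteristic functions. We then show that the passage to $L^p(\ell^q)$ costs only a power of $j$. The reason is that, when $k$ is restricted to a residue class modulo $j$, the Peetre maximal functions of all earlier terms are essentially constant at the scale $2^{j-k}$. They may therefore be moved past $T_{k,j}$ as weights, after which the sum over $k$ telescopes.

Several ideas are borrowed. The principle that single-scale bounds can be combined with a logarithmic loss goes back to Carbery \cite{Car} and Seeger \cite{Se}; see also Pramanik, Rogers, and Seeger \cite{PRS}. The statement closest to our Lemma \ref{keylemma} is Park's estimate for shifted maximal functions \cite[Theorem 1.1]{Park_shift}, which covers the case of a single translation at each scale and shows that the exponent in the lemma is optimal. It is proved with the sharp maximal function and duality. Summing it over translations requires absolutely summable coefficients, and so does not reach $s<d/2$. Separating the scales into residue classes is familiar from Bourgain's translation lemma \cite{Bo}. The two cases in the proof of Lemma \ref{keylemma} imitate martingale arguments: the first follows the Burkholder--Rosenthal inequality \cite{Bu}, and the second uses Davis's decomposition \cite{Da} and powers of a running square function, as in Garsia \cite{Ga}. Expanding a symbol in a Fourier series is a classical device, and Lemma \ref{polynomial} is Fefferman's localization argument \cite{Fe} with the Hausdorff--Young inequality in place of a restriction theorem.\\

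{\bf Basic setting :}
Fix $\Psi\in S(\rd)$ such that $\wh{\Psi}$ has compact support and equals $1$ near $\{|\xi|\le 2A\}$, and let $\Psi_k:=2^{kd}\Psi(2^k\cdot)$. Then $\Psi_k\ast f_k=f_k$ for $f_k\in\mathcal{E}(A2^k)$. As in \cite{Park}, the expression $(m_k\wh{f_k})^{\vee}$ means $K_k\ast f_k$, where $K_k:=(m_k\wh{\Psi_k})^{\vee}$. We will see that this convolution converges absolutely.\\

Section \ref{preliminary} lists the standard facts that we use and proves a simple weighted estimate. The two steps described above are carried out in Sections \ref{keysection} and \ref{decomposition}, and the theorems are deduced in the last two sections.\\

{\bf Notations :}
We put $\nn:=\{1,2,\dots\}$ and $\td:=\rd/\zz^d$. The conjugate exponent of $t$ is $t'$, with $t':=\infty$ for $t\le 1$. Constants implied by $\lesssim$ may depend on $d$, $A$, the exponents, and fixed auxiliary functions, but never on $j$ or $k$.

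\section{Preliminaries}\label{preliminary}

\subsection{Band-limited functions}
For $\sigma>0$, Peetre's maximal function is
\begin{equation*}
\mathfrak{M}_{\sigma,2^k}f(x):=\sup_{y\in\rd}\frac{|f(y)|}{(1+2^k|x-y|)^{\sigma}}.
\end{equation*}
It majorizes $|f|$, and the triangle inequality gives
\begin{equation}\label{slow}
\mathfrak{M}_{\sigma,2^k}f(x)\le 2^{\sigma}\,\mathfrak{M}_{\sigma,2^k}f(y)\qquad\text{if }~|x-y|\le 2^{-k}.
\end{equation}
Peetre's inequality (\cite{Pe}, \cite[1.6.2]{Tr}) asserts that for $0<p<\infty$, $0<q\le\infty$, and $\sigma>d/\min(p,q)$,
\begin{equation}\label{peetre}
\big\Vert\{\mathfrak{M}_{\sigma,2^k}f_k\}\big\Vert_{L^p(\ell^q)}\lesssim\Vert\{f_k\}\Vert_{L^p(\ell^q)},\qquad f_k\in\mathcal{E}(A2^k).
\end{equation}
We also recall Nikolskii's inequality \cite[1.4.1]{Tr}: for $0<t\le v\le\infty$,
\begin{equation}\label{nikolskii}
\Vert f\Vert_{L^v}\lesssim 2^{k(d/t-d/v)}\Vert f\Vert_{L^t},\qquad f\in\mathcal{E}(A2^k).
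\end{equation}

\subsection{Slowly varying weights}
We say that an operator $T$ \emph{has radius $R$} if it is a finite sum $Tf=\sum_i c_if(\cdot-y_i)$ with $c_i\in\mathbb{C}$ and $|y_i|\le R$. Such an operator does not enlarge Fourier supports.

\begin{lemma}\label{weight}
Let $0<q\le\infty$, and let $T$ have radius $R$ and norm at most $1$ on $L^q(\rd)$. Suppose that $w:\rd\to[0,\infty)$ is measurable and $w(x)\le Cw(y)$ whenever $|x-y|\le R$. Then $\Vert w\,Tf\Vert_{L^q}\le 2^{d/q}C^3\Vert wf\Vert_{L^q}$.
\end{lemma}

\begin{proof}
On a ball $B(z,R)$ we have $Tf=T(f\chi_{B(z,2R)})$ and $w\le C^3\inf_{B(z,2R)}w$. Hence $\Vert w\,Tf\Vert_{L^q(B(z,R))}\le C^3\Vert wf\Vert_{L^q(B(z,2R))}$. Now take the $L^q$ norm in $z$.
\end{proof}

\section{The Key Lemma}\label{keysection}

\begin{lemma}\label{keylemma}
Let $0<p<\infty$ and $0<q\le\infty$, or $p=q=\infty$, and let $j\in\nn$. Suppose that for each $k\in\zz$ the operator $T_k$ has radius $2^{j-k}$ and norm at most $1$ on both $L^p(\rd)$ and $L^q(\rd)$. Then
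\begin{equation*}
\Vert\{T_kf_k\}\Vert_{L^p(\ell^q)}\lesssim j^{|1/p-1/q|}\,\Vert\{f_k\}\Vert_{L^p(\ell^q)},\qquad f_k\in\mathcal{E}(A2^k).
\end{equation*}
\end{lemma}

\begin{proof}
The case $p=q$ is obvious, so let $p\ne q$. Put
\begin{equation*}
g_k:=T_kf_k\in\mathcal{E}(A2^k),\qquad X:=\Vert\{f_k\}\Vert_{L^p(\ell^q)},\qquad Y:=\Vert\{g_k\}\Vert_{L^p(\ell^q)}.
\end{equation*}
We may assume that $X<\infty$ and, by monotone convergence, that $\Lambda:=\{k:f_k\not\equiv0\}$ is finite. Then $Y<\infty$.

It suffices to prove that $Y\lesssim X$ when $\Lambda$ lies in one residue class modulo $j$. Indeed, let $X_i$ and $Y_i$, $1\le i\le j$, be the norms of the restrictions to the residue classes. The embeddings $\ell^{\min(p,q)}(L^p)\hookrightarrow L^p(\ell^q)\hookrightarrow\ell^{\max(p,q)}(L^p)$ and H\"older's inequality then give
\begin{equation*}
Y\le\Vert\{Y_i\}\Vert_{\ell^{\min(p,q)}}\lesssim j^{|1/p-1/q|}\Vert\{X_i\}\Vert_{\ell^{\max(p,q)}}\le j^{|1/p-1/q|}X.
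\end{equation*}

So assume that $\Lambda$ lies in one class. Fix $\sigma>d/\min(p,q)$ and define
\begin{equation*}
F_k:=\big\Vert\{\mathfrak{M}_{\sigma,2^l}f_l\}_{l\le k}\big\Vert_{\ell^q},\qquad G_k:=\big\Vert\{\mathfrak{M}_{\sigma,2^l}g_l\}_{l\le k}\big\Vert_{\ell^q}.
\end{equation*}
These functions increase with $k$ to limits $F$ and $G$, and $\Vert F\Vert_{L^p}\lesssim X$, $\Vert G\Vert_{L^p}\lesssim Y$ by \eqref{peetre}. If $k\in\Lambda$, then only indices $l\le k-j$ contribute to $F_{k-1}$ and $G_{k-1}$. Thus, by \eqref{slow},
\begin{equation}\label{predictable}
F_{k-1}(x)\le2^{\sigma}F_{k-1}(y),\quad G_{k-1}(x)\le2^{\sigma}G_{k-1}(y)\qquad\text{if }~k\in\Lambda,~|x-y|\le2^{j-k}.
\end{equation}

{\bf The case $q<p$.}
Apply the inequality $(a+b)^{p/q}-a^{p/q}\lesssim b^{p/q}+a^{p/q-1}b$ with $a=\sum_{l<k}|g_l|^q\le G_{k-1}^q$ and $b=|g_k|^q$. Summing over $k$ and integrating, we get
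\begin{equation*}
Y^p\lesssim\sum_{k\in\Lambda}\int\big(|g_k|^p+G_{k-1}^{p-q}|g_k|^q\big)
\lesssim\sum_{k\in\Lambda}\int\big(|f_k|^p+G_{k-1}^{p-q}|f_k|^q\big).
\end{equation*}
The second step uses the $L^p$ bound of $T_k$, and Lemma \ref{weight} with $w=G_{k-1}^{p/q-1}$, which is allowed by \eqref{predictable}. By $\ell^q\hookrightarrow\ell^p$ and H\"older's inequality,
\begin{equation*}
Y^p\lesssim X^p+\Vert G\Vert_{L^p}^{p-q}X^q\lesssim X^p+Y^{p-q}X^q.
\end{equation*}
Since $Y$ is finite, $Y\lesssim X$.

{\bf The case $p<q$.}
Write $f_k=a_k+b_k$, where
\begin{equation*}
a_k:=f_k\chi_{\{F_k\le2F_{k-1}\}},\qquad b_k:=f_k\chi_{\{F_k>2F_{k-1}\}}.
\end{equation*}
As $|f_k|\le F_k$, we have $|b_k|^p\lesssim F_k^p-F_{k-1}^p$. Therefore $\ell^p\hookrightarrow\ell^q$ and the $L^p$ bound of $T_k$ yield
\begin{equation*}
\Vert\{T_kb_k\}\Vert_{L^p(\ell^q)}^p\le\sum_k\Vert b_k\Vert_{L^p}^p\lesssim\Vert F\Vert_{L^p}^p.
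\end{equation*}

For $a_k$ we need only consider $k\in\Lambda$ with $k>\min\Lambda$, since $a_k=0$ otherwise. For these $k$ the function $F_{k-1}$ is positive everywhere. With $\theta:=1-p/q$ we claim that
\begin{equation}\label{telescope}
\big\Vert\{F_{k-1}^{-\theta}a_k\}\big\Vert_{\ell^q}\lesssim F^{1-\theta}.
\end{equation}
If $q=\infty$, this follows from $|a_k|\le2F_{k-1}$. If $q<\infty$, we use that $v^q-1\lesssim v^p-1$ for $1\le v\le2$. Taking $v=F_k/F_{k-1}$, we find that wherever $a_k\ne0$,
\begin{equation*}
F_{k-1}^{p-q}|a_k|^q\le F_{k-1}^{p-q}\big(F_k^q-F_{k-1}^q\big)\lesssim F_k^p-F_{k-1}^p,
\end{equation*}
and summing over $k$ gives \eqref{telescope}. Now apply H\"older's inequality with $1/p=\theta/p+1/q$, then Lemma \ref{weight} with $w=F_{k-1}^{-\theta}$, which is allowed by \eqref{predictable}, and finally \eqref{telescope}:
\begin{align*}
\Vert\{T_ka_k\}\Vert_{L^p(\ell^q)}&\le\Vert F\Vert_{L^p}^{\theta}\big\Vert\{F_{k-1}^{-\theta}T_ka_k\}\big\Vert_{L^q(\ell^q)}\\
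&\lesssim\Vert F\Vert_{L^p}^{\theta}\big\Vert\{F_{k-1}^{-\theta}a_k\}\big\Vert_{L^q(\ell^q)}\lesssim\Vert F\Vert_{L^p}.
\end{align*}
Altogether $Y\lesssim\Vert F\Vert_{L^p}\lesssim X$.
\end{proof}

\section{Decomposition of a multiplier}\label{decomposition}

If $P(\xi)=\sum_{n\in\zz^d,\,|n|\le N}c_ne^{-2\pi i\langle n,\xi\rangle}$ is a trigonometric polynomial of degree at most $N$, then $T_Pf=\sum_nc_nf(\cdot-n)$ has radius $N$.

\begin{lemma}\label{polynomial}
Let $0<t\le\infty$ and $1/\rho:=\min(|1/t-1/2|,1/2)$. If $P$ has degree at most $N\in\nn$, then
\begin{equation*}
\Vert T_P\Vert_{L^t\to L^t}\lesssim N^{|d/t-d/2|}\Vert P\Vert_{L^{\rho}(\td)}.
\end{equation*}
\end{lemma}

\begin{proof}
On each coset $x+\zz^d$ the operator $T_P$ is convolution with $c=\{c_n\}$, so it is enough to bound this convolution on $\ell^t(\zz^d)$. For $t>2$ it has the same norm on $\ell^t$ as on $\ell^{t'}$, and we may therefore assume $t\le2$. Then $1/2=1/\rho+1/t'$.

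Let the sequence $a$ be supported in a cube of side length $N$. Then $c\ast a$ is supported on $O(N^d)$ points, and the H\"older, Parseval, and Hausdorff--Young inequalities give
\begin{equation*}
N^{d/2-d/t}\Vert c\ast a\Vert_{\ell^t}\lesssim\Vert c\ast a\Vert_{\ell^2}\le\Vert P\Vert_{L^{\rho}(\td)}\Vert\wh{a}\Vert_{L^{t'}(\td)}\le\Vert P\Vert_{L^{\rho}(\td)}\Vert a\Vert_{\ell^t}.
\end{equation*}
For $t\le1$ the last step is simply $\Vert\wh{a}\Vert_{L^\infty}\le\Vert a\Vert_{\ell^1}\le\Vert a\Vert_{\ell^t}$. For general $a$, tile $\zz^d$ by cubes $Q$ of side length $N$. The supports of the sequences $c\ast(a\chi_Q)$ have bounded overlap, so we may sum the $t$th powers of the estimates for $a\chi_Q$.
\end{proof}

For $0<t\le\infty$ we put
\begin{equation*}
\delta(t):=s-\max\big(|d/t-d/2|,\ d/r+d/\min(1,t)-d\big).
\end{equation*}
Thus \eqref{hyp} says exactly that $\delta(p)>0$ and $\delta(q)>0$.

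\begin{lemma}\label{expansion}
Let $1\le r\le\infty$, $s>d/r$, and $m\in L^r_s(\rd)$. There are trigonometric polynomials $P_j$ of degree at most $2^j$, $j\in\nn$, such that $\sum_jP_j=m$ uniformly on $\{|\xi|\le1/4\}$ and, for every $0<t\le\infty$,
\begin{equation*}
\Vert T_{P_j}\Vert_{L^t\to L^t}\lesssim2^{-\delta(t)j}\Vert m\Vert_{L^r_s}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Vert m\Vert_{L^r_s}=1$, $r\le v\le\infty$, and $\gamma:=s-d/r+d/v$, so that $0<\gamma\le s$. Choose $\Phi\in S(\rd)$ with $\wh{\Phi}$ supported in the ball of radius $1/2$ and equal to $1$ on the ball of radius $1/4$, and put $S_jh:=2^{jd}\Phi(2^j\cdot)\ast h$. For $j\ge0$ the kernel of $(S_{j+1}-S_j)(I-\Delta)^{-s/2}$ has the form $2^{-js}2^{jd}\Theta_j(2^j\cdot)$ with $\{\Theta_j\}$ bounded in $S(\rd)$. Young's inequality gives $\Vert S_{j+1}m-S_jm\Vert_{L^v}\lesssim2^{-\gamma j}$ and $\Vert S_0m\Vert_{L^v}\lesssim1$, whence
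\begin{equation}\label{approx}
\Vert m-S_jm\Vert_{L^v}\lesssim2^{-\gamma j},\qquad\Vert S_jm\Vert_{L^v}\lesssim1.
\end{equation}
In particular $m$ is bounded and continuous. Let $\psi:=\wh{\Phi}$. Since $\psi$ is a Schwartz function, every Schwartz seminorm of $\psi-S_j\psi$ is $O(2^{-js})$, and so
\begin{equation}\label{product}
|\psi m-(S_j\psi)(S_jm)|\lesssim(1+|\xi|)^{-d-1}\big(|m-S_jm|+2^{-js}|S_jm|\big).
\end{equation}

Let $U$ and $U_j$ be the $\zz^d$-periodizations of $\psi m$ and $(S_j\psi)(S_jm)$. Then $U$ is bounded and equals $m$ on $\{|\xi|\le1/4\}$. The Schwartz function $(S_j\psi)(S_jm)$ has Fourier support in the ball of radius $2^j$, so by Poisson summation $U_j$ is a trigonometric polynomial of degree at most $2^j$. Summing \eqref{product} over unit cubes and using \eqref{approx}, we get $\Vert U-U_j\Vert_{L^v(\td)}\lesssim2^{-\gamma j}$.

Set $P_1:=U_1$ and $P_j:=U_j-U_{j-1}$ for $j\ge2$, so that $\Vert P_j\Vert_{L^v(\td)}\lesssim2^{-\gamma j}$. The choice $v=\infty$ gives the uniform convergence. The choice $v=\max(r,\rho)$, with $\rho$ as in Lemma \ref{polynomial}, gives the operator bound. Indeed, $|d/t-d/2|-d/\rho=d/\min(1,t)-d$, and therefore $\gamma-|d/t-d/2|=\delta(t)$.
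\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proofmain}

Assume that $\mathcal{L}_s^r[\mm]=1$ and $\Vert\{f_k\}\Vert_{L^p(\ell^q)}<\infty$. Fix $L\ge1$ such that $\wh{\Psi}$ is supported in $\{|\xi|\le L/4\}$. A fixed dilation is bounded on $L^r_s$, so $\Vert m_k(2^kL\,\cdot)\Vert_{L^r_s}\lesssim1$. Apply Lemma \ref{expansion} to $m_k(2^kL\,\cdot)$ to obtain polynomials $P_{k,j}$, and let $T_{k,j}$ be the operator with symbol $P_{k,j}(2^{-k}L^{-1}\xi)$. It has radius $2^{j-k}$ and, by scaling,
\begin{equation}\label{decay}
\Vert T_{k,j}\Vert_{L^t\to L^t}\lesssim2^{-\delta(t)j}.
\end{equation}

We have $K_k=\sum_jT_{k,j}\Psi_k$ uniformly on $\rd$. If $p>1$, this series also converges in $L^{p'}$, because $\delta(p')=\delta(p)>0$. Since $f_k\in L^{\max(1,p)}$ by \eqref{nikolskii}, the convolution $K_k\ast f_k$ converges absolutely and may be computed term by term. Using $\Psi_k\ast f_k=f_k$, we obtain the pointwise identity
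\begin{equation}\label{series}
(m_k\wh{f_k})^{\vee}=\sum_{j=1}^{\infty}T_{k,j}f_k.
\end{equation}

Let $\delta:=\min(\delta(p),\delta(q))>0$ and $u:=\min(1,p,q)$. The $u$th power of the $L^p(\ell^q)$ quasi-norm is subadditive, so \eqref{series}, \eqref{decay}, and Lemma \ref{keylemma} give
\begin{equation*}
\big\Vert\big\{(m_k\wh{f_k})^{\vee}\big\}\big\Vert_{L^p(\ell^q)}^u\lesssim\sum_{j=1}^{\infty}\big(2^{-\delta j}j^{|1/p-1/q|}\big)^u\,\Vert\{f_k\}\Vert_{L^p(\ell^q)}^u\lesssim\Vert\{f_k\}\Vert_{L^p(\ell^q)}^u.
\end{equation*}
This proves Theorem \ref{main1}, and with it Theorem \ref{thmb}.\qed

\section{Proof of Theorem \ref{main2}}

Assume that $\mathcal{L}_s^r[\mm]=\Vert\{f_k\}\Vert_{q,\mu}=1$, and let $k\ge\mu$. The average of $|f_k|^q$ over each cube in $\mathcal{D}_k$ is at most $1$. Take $\eta\in S(\rd)\cap\mathcal{E}(1)$ with $\eta(0)=1$. Applying \eqref{nikolskii} to $f_k\,\eta(2^k(\cdot-x))$ for each $x$, we see that $\Vert f_k\Vert_{L^{\infty}}\lesssim1$. Hence \eqref{series} holds, by the argument of Section \ref{proofmain} with $p=\infty$.

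Let $\delta:=\min(\delta(\infty),\delta(q))>0$ and $Q\in\mathcal{D}_{\nu}$ with $\nu\ge\mu$. For the $j$ indices $\nu\le k<\nu+j$ we use \eqref{decay} with $t=\infty$. For $k\ge\nu+j$ we have $T_{k,j}f_k=T_{k,j}(f_k\chi_{3Q})$ on $Q$, and we use \eqref{decay} with $t=q$. As $3Q$ consists of $3^d$ cubes of $\mathcal{D}_\nu$,
\begin{equation*}
\frac{1}{|Q|}\int_Q\sum_{k\ge\nu}|T_{k,j}f_k|^q\lesssim2^{-\delta qj}\Big(j+\frac{1}{|Q|}\int_{3Q}\sum_{k\ge\nu}|f_k|^q\Big)\lesssim j\,2^{-\delta qj}.
\end{equation*}
Since $\Vert\cdot\Vert_{q,\mu}^{\min(1,q)}$ is subadditive, summation over $j$ completes the proof.\qed

\begin{remark}\label{example}
Let $\zeta\not\equiv0$ be smooth and supported in $\{|\xi|\le2A\}$. For $\lambda\ge1$ put $m_0:=\zeta e^{i\lambda|\xi|^2}$ and $\wh{f_0}:=\zeta e^{-i\lambda|\xi|^2}$, and let all other $m_k$ and $f_k$ vanish. Then $\mathcal{L}_s^r[\mm]\lesssim\lambda^s$, and the dispersive estimate for the Schr\"odinger equation gives $\Vert f_0\Vert_{L^t}\lesssim\lambda^{d/t-d/2}$ for $2\le t\le\infty$. On the other hand, $(m_0\wh{f_0})^{\vee}=(\zeta^2)^{\vee}$ does not depend on $\lambda$. Thus \eqref{mainest} with $p=t$ forces $s\ge d/2-d/t$, and the inequality in Theorem \ref{main2} forces $s\ge d/2$ for every $q$.

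The example also shows that the auxiliary $L^{\widetilde{p}}(\ell^{p'})$ estimate in \cite[Section 8.3, Step 1]{Park}, where $d/\widetilde{p}<s$, cannot hold when $s\le d/4$. The statement of Theorem \ref{thmb} is unaffected, since the proof above covers this range.
\end{remark}

\end{document}
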